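\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\cP{{\mathcal P}}
\def\cR{{\mathcal R}}
\def\dd{{\mathsf d}}
\def\Id{{\mathrm{Id}}}
\def\tr{\operatorname{tr}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}
\title{A weak sewing lemma on Wasserstein space and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alfonsi, Bally and Caramellino obtain a flow on the Wasserstein space as the limit of a scheme $\Theta_{s,t}$, provided that one step and two steps of the scheme can be coupled with martingale parts at distance $(t-s)^{1/2+\beta}$, $\beta>0$. We remove the coupling. On a Hilbert space, it is enough that each step be stable for $W_2$ and that the classical sewing estimate hold against $C^{1,1}$ test functions, and the resulting rate is optimal. On $\R^d$ we reach the critical case $\beta=0$ and find an exact criterion: under growth and continuity assumptions, a stable scheme converges if and only if the real Riemann sums $\sum_i\int f\,d(\Theta_{t_i,t_{i+1}}\nu-\nu)$ converge for every finitely supported $\nu$ and every $f\in C_c^\infty$. No Markov structure and no uniqueness for the limit equation are required. We deduce a Trotter formula and the convergence of non-Gaussian schemes for law-dependent jump equations.
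\end{abstract}
\maketitle
\parindent 0pt
\parskip 4pt

\section{Introduction}

The sewing lemma of Gubinelli~\cite{G} and Feyel and de La Pradelle~\cite{FP} produces an additive function from a two-parameter family that is additive up to an error of order $(t-s)^{1+\beta}$, $\beta>0$. Versions in which sums are replaced by compositions of maps are due to Bailleul~\cite{Ba}, Brault and Lejay~\cite{BrL} and Curry and Manchon~\cite{CuM}, and Alfonsi and Bally~\cite{AB} used such a version to build flows of probability measures. L\^e~\cite{Le} showed that the order $(t-s)^{1/2+\beta}$ is enough for the conditionally centred part of the error.

Alfonsi, Bally and Caramellino~\cite{ABC} transferred this gain to the Wasserstein space $\cP_p(H)$ over a Hilbert space, $p\ge2$. They start from maps $\Theta_{s,t}$ on $\cP_p(H)$ and assume that $\Theta_{s,t}\mu$ and $\Theta_{r,t}\Theta_{s,r}\nu$ are the laws of two coupled random variables whose increments obey bounds of L\^e's type. They prove that the composition $\Theta^\pi$ along a partition $\pi$ converges to a Lipschitz flow at speed $|\pi|^\beta$. Bally and L\"ocherbach~\cite{BL} have since given an analogue for maps on $L^2$, under hypotheses of the same kind.

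Two features limit this theorem. First, as noted in \cite[Remark 2.7]{ABC}, its hypothesis bears on an auxiliary coupling and not on $\Theta$. It also asks for separate Lipschitz bounds on the drift and on the noise. Second, the condition $\beta>0$ excludes the most familiar convergence in law. For the random walk with steps $\pm\sqrt{t-s}$, one step and two half steps are at distance exactly $c\sqrt{t-s}$, and yet the scheme converges to the heat flow. What is small in this example is the sewing error tested against a smooth function.

The aim of this paper is to show that such weak information suffices, and is necessary. We first replace the coupling by a single inequality on $\Theta$, which for power rates is equivalent to a two-point form of the conclusion (Theorem~\ref{thm_Q}). This elementary step contains the main theorems of~\cite{ABC} for every $p$, with their rate. We then prove, for $p=2$ and any $H$, that this inequality follows from two separate conditions: each step is $W_2$-stable, and the classical sewing estimate holds against functions with a Lipschitz gradient (Theorem~\ref{thm_Z}). Our main result, Theorem~\ref{thm_main}, concerns $H=\R^d$. A stable scheme with suitable growth and continuity converges in $W_2$ \emph{if and only if} the real numbers
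\[
\sum_i\int f\,d\big(\Theta_{t_i,t_{i+1}}\nu-\nu\big)
\]
converge as $|\pi|\to0$, for each fixed finitely supported $\nu$ and each $f\in C_c^\infty(\R^d)$. Their limits determine the flow. The nonlinear problem thus reduces to a family of scalar sewing problems, and the case $\beta=0$ is covered.

This is a statement of the type ``stability and consistency imply convergence''. The nonlinear Chernoff theorem of Brezis and Pazy~\cite{BP} needs consistency in the norm for which the scheme is stable, and the theorem of Barles and Souganidis~\cite{BS} needs a comparison principle for the limit equation. Neither is assumed here, and the limit equation may have several weak solutions (Section~\ref{sec_ex}). On the Wasserstein space, explicit schemes for first order dissipative dynamics are studied by Cavagnari, Savar\'e and Sodini~\cite{CSS}, and a Trotter formula for gradient flows is due to Cl\'ement and Maas~\cite{CM}.

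The idea of the proof is to compare two schemes at the midpoint of a Wasserstein geodesic, where the Kantorovich potential is $C^{1,1}$. This regularity is classical, see \cite[Chapter 8]{V} and Bernard~\cite{Be}. To pass from $C^{1,1}$ to smooth test functions we use second order differentiability almost everywhere, in the spirit of Jensen~\cite{J}. A small added viscosity and a lemma of Krylov~\cite{K} ensure that the exceptional set carries no mass. The price is that Theorem~\ref{thm_main} is limited to $p=2$ and finite dimension, and gives no rate. We do not know whether a polynomial rate holds in this generality.

Section~\ref{sec_sew} contains the three sewing theorems. Section~\ref{sec_jump} applies the last one to jump equations and gives examples. Three technical proofs are in the Appendix.

\section{Sewing lemmas on the Wasserstein space and flows}\label{sec_sew}

We fix $T>0$, $p\ge1$ and a separable Hilbert space $H$. We write $\cP_p(H)$ for the probability measures with $\|\mu\|_p^p=\int|x|^p\mu(dx)<\infty$, $W_p$ for the Wasserstein distance, and $\<\mu,f\>=\int f\,d\mu$. Times satisfy $0\le s\le r\le t\le T$, and \emph{$h$ always stands for $t-s$}. The constant $C$ may change from line to line.

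A \emph{scheme} is a family of maps $\Theta_{s,t}:\cP_p(H)\to\cP_p(H)$ with $\Theta_{t,t}=\Id$. It is a \emph{flow} if $\Theta_{s,t}=\Theta_{r,t}\Theta_{s,r}$. For a partition $\pi=\{s=t_0<\dots<t_n=t\}$ of mesh $|\pi|$, we put $\Theta^\pi=\Theta_{t_{n-1},t_n}\cdots\Theta_{t_0,t_1}$. The scheme \emph{converges} to $\theta$ if $W_p(\Theta^\pi\mu,\theta_{s,t}\mu)\to0$ as $|\pi|\to0$, for all $s<t$ and all $\mu$.

A \emph{modulus} is a nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0+)=0$. It is \emph{Dini} if
\[
\bar\omega(h):=3\sum_{j\ge0}\omega(2^{-j}h)<\infty,
\]
and then $\bar\omega$ is a modulus. If $\omega(h)=Ch^\beta$, then $\bar\omega(h)=C'h^\beta$.

\subsection{An intrinsic form of the sewing property}

Fix $L\ge0$, and set $M(\mu)=(1+\|\mu\|_p^2)^{1/2}$ and $M(\mu,\nu)=\max(M(\mu),M(\nu))$. For two maps $F,\bar F$ on $\cP_p(H)$, let $\dd_h(F,\bar F)$ be the least $\delta\in[0,\infty]$ such that
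\begin{equation}\label{def_d}
W_p^2(F\mu,\bar F\nu)\le e^{2Lh}\big(W_p^2(\mu,\nu)+\delta^2M(\mu,\nu)^2\big)\quad\text{for all }\mu,\nu.
\end{equation}
Note that $\dd_h(F,F)$ need not vanish. We consider the following properties, which persist when $L$ is increased.
\begin{itemize}
\item[$\mathbf M$] \textbf{[Moments]} $M(\Theta_{s,t}\mu)\le e^{Lh}M(\mu)$.
\item[$\mathbf L(\omega)$] \textbf{[Stability]} $\dd_h(\Theta_{s,t},\Theta_{s,t})\le\sqrt h\,\omega(h)$.
\item[$\mathbf Q(\omega)$] \textbf{[Quadratic sewing]} $\dd_h(\Theta_{s,t},\Theta_{r,t}\Theta_{s,r})\le\sqrt h\,\omega(h)$.
\end{itemize}
Taking $r=s$ shows that $\mathbf Q(\omega)$ implies $\mathbf L(\omega)$. One-step inequalities for squared errors are familiar from Milstein's work on mean-square approximation~\cite{Mi}.

\begin{lemma}\label{lem_d}
(i) $\dd_h$ is symmetric and satisfies the triangle inequality.

(ii) If $M(F\mu),M(\bar F\mu)\le e^{Lh}M(\mu)$ for all $\mu$, then
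\[
\dd_{h+h'}(F'F,\bar F'\bar F)^2\le\dd_h(F,\bar F)^2+\dd_{h'}(F',\bar F')^2.
\]
\end{lemma}

\textbf{Proof.} For (ii), apply \eqref{def_d} twice. For (i), let $a=\dd_h(F_1,F_2)$ and $b=\dd_h(F_2,F_3)$ be finite, and take $\tau\in[0,1]$ with $a=\tau(a+b)$. Let $(X,Y)$ be an optimal coupling of $\mu,\nu$ and $m$ the law of $(1-\tau)X+\tau Y$. Write $W=W_p(\mu,\nu)$ and $M=M(\mu,\nu)$. Then $W_p(\mu,m)\le\tau W$, $W_p(m,\nu)\le(1-\tau)W$ and $M(m)\le M$. Passing through $F_2m$, we get
\begin{align*}
e^{-Lh}W_p(F_1\mu,F_3\nu)&\le\sqrt{\tau^2W^2+a^2M^2}+\sqrt{(1-\tau)^2W^2+b^2M^2}\\
&=\sqrt{W^2+(a+b)^2M^2}.\qquad\square
\end{align*}

Under $\mathbf M$ and $\mathbf L(\omega)$, part (ii) gives
\begin{equation}\label{stab}
\dd_h(\Theta^\pi,\Theta^\pi)\le\sqrt h\,\omega(|\pi|).
\end{equation}
If moreover $\Theta$ converges to $\theta$, then $\theta$ satisfies $\mathbf M$ and
\begin{equation}\label{flow}
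W_p(\theta_{s,t}\mu,\theta_{s,t}\nu)\le e^{Lh}W_p(\mu,\nu),\qquad\theta_{s,t}=\theta_{r,t}\theta_{s,r}.
\end{equation}
For the last identity, take partitions $\pi$ of $[s,r]$ and $\pi'$ of $[r,t]$, and note that $W_p(\Theta^{\pi'}\Theta^\pi\mu,\Theta^{\pi'}\theta_{s,r}\mu)\to0$ by \eqref{stab}.

\begin{theorem}\label{thm_Q}
Assume $\mathbf M$. If $\mathbf Q(\omega)$ holds for a Dini modulus, then $\Theta$ converges to a flow $\theta$ satisfying \eqref{flow}, and $\dd_h(\Theta^\pi,\theta_{s,t})\le\sqrt h\,\bar\omega(|\pi|)$. In particular,
\begin{equation}\label{rate}
W_p(\Theta^\pi\mu,\theta_{s,t}\mu)\le e^{Lh}M(\mu)\sqrt h\,\bar\omega(|\pi|).
\end{equation}
Conversely, let $\theta'$ be a flow satisfying $\mathbf M$ and $\dd_h(\Theta_{s,t},\theta'_{s,t})\le\sqrt h\,\omega'(h)$ for a modulus $\omega'$. Then $\Theta$ converges to $\theta'$ and $\mathbf Q(2\omega')$ holds.
\end{theorem}

\textbf{Proof.} We show by induction on the number of intervals of $\pi$ that
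\begin{equation}\label{ind}
\dd_h(\Theta_{s,t},\Theta^\pi)\le\sqrt h\,\bar\omega(h).
\end{equation}
For one interval, this follows from $\mathbf L(\omega)$. Otherwise, let $a<b$ be the consecutive points of $\pi$ with $a\le(s+t)/2<b$, and let $F=\Theta_{b,t}\Theta_{a,b}\Theta_{s,a}$. Inserting first $a$ and then $b$, we get $\dd_h(\Theta_{s,t},F)\le2\sqrt h\,\omega(h)$ from Lemma~\ref{lem_d}. The intervals $[s,a]$ and $[b,t]$ have length at most $h/2$. The induction hypothesis and Lemma~\ref{lem_d}(ii) therefore give
\[
\dd_h(F,\Theta^\pi)^2\le(a-s+t-b)\,\bar\omega(h/2)^2+(b-a)\,\omega(h)^2\le h\big(\bar\omega(h/2)+\omega(h)\big)^2.
\]
Since $3\omega(h)+\bar\omega(h/2)=\bar\omega(h)$, this proves \eqref{ind}.

If $\pi'$ refines $\pi$, we apply \eqref{ind} on each interval of $\pi$ and obtain $\dd_h(\Theta^\pi,\Theta^{\pi'})\le\sqrt h\,\bar\omega(|\pi|)$. Using common refinements, $\Theta^\pi\mu$ is Cauchy as $|\pi|\to0$. It converges because $\cP_p(H)$ is complete, and we let $|\pi'|\to0$ in the last bound.

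For the converse, Lemma~\ref{lem_d}(ii) gives $\dd_h(\Theta^\pi,\theta'_{s,t})\le\sqrt h\,\omega'(|\pi|)$. Both claims follow, the second by the triangle inequality. $\square$

Let us recall the $\beta$-sewing property of \cite[Definition 2.3]{ABC}, where $p\ge2$. On a filtered probability space with $\mathcal F_0$ atomless, write $\hat\xi=\E[\xi|\mathcal F_s]$ and $\tilde\xi=\xi-\hat\xi$. The property requires that, for all $\mathcal F_s$-measurable $X^1\sim\mu^1$ and $X^2\sim\mu^2$, there be $\xi^1,\xi^2$ with $X^1+\xi^1\sim\Theta_{s,t}\mu^1$, $X^2+\xi^2\sim\Theta_{r,t}\Theta_{s,r}\mu^2$ and
\begin{align}
h^{-1}\|\hat\xi^1\|_p+h^{-1/2}\|\tilde\xi^1\|_p&\le C(1+\|\mu^1\|_p),\label{abc1}\\
h^{-1}\|\hat\xi^1-\hat\xi^2\|_p+h^{-1/2}\|\tilde\xi^1-\tilde\xi^2\|_p&\le C\big(\|X^1-X^2\|_p+h^\beta M(\mu^1,\mu^2)\big).\label{abc2}
\end{align}

\begin{proposition}\label{prop_abc}
The $\beta$-sewing property implies $\mathbf M$ and $\mathbf Q(Ch^\beta)$ for some $L$ and $C$.
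\end{proposition}

The proof is in Appendix~\ref{app1}. Together with Theorem~\ref{thm_Q}, it gives \cite[Theorems 2.9 and 2.10]{ABC}. Indeed, \eqref{abc1} and \eqref{rate} yield $W_p(\theta_{s,t}\mu,\mu)\le CM(\mu)\sqrt h$, and continuity in $(s,t)$ then follows from \eqref{flow}.

\subsection{Sewing against $C^{1,1}$ test functions}

From now on $p=2$. We write $f\in C^{1,1}$ if $\nabla f$ is Lipschitz on $H$, and $[f]$ for its Lipschitz constant. If $(X,Y)$ is an optimal coupling of $\mu$ and $\nu$, we call the law of $(X+Y)/2$ a \emph{midpoint} of $\mu$ and $\nu$.

\begin{lemma}[Midpoint inequality]\label{lem_mid}
Let $(X,Y)$ be an optimal coupling of $\mu,\nu\in\cP_2(H)$. There is $\psi\in C^{1,1}$, with $[\psi]\le4$ and $|\nabla\psi(0)|\le4(\|\mu\|_2+\|\nu\|_2)$, such that for all $\rho,\bar\rho\in\cP_2(H)$,
\begin{equation}\label{mid}
W_2^2(\mu,\nu)\le2W_2^2(\mu,\rho)+2W_2^2(\nu,\bar\rho)+\<\rho-\bar\rho,\psi\>.
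\end{equation}
Moreover, $X=J(X+Y)$ for a $1$-Lipschitz map $J:H\to H$.
\end{lemma}

\textbf{Proof.} The support of the law of $(X,Y)$ is cyclically monotone \cite[Theorem 5.10]{V}. By Rockafellar's theorem, it lies in the subdifferential of a proper lower semicontinuous convex function $\varphi$. Let $J=(\Id+\partial\varphi)^{-1}$ and $e(w)=\inf_x\{\varphi(x)+|w-x|^2/2\}$. Then $J$ and $2J-\Id$ are $1$-Lipschitz, and $\nabla e=\Id-J$, see \cite[Chapter II]{Br}. Put $\psi(z)=2|z|^2-2e(2z)$. Its gradient $\nabla\psi(z)=2(2J-\Id)(2z)$ is $4$-Lipschitz.

Let $(x,y)$ be in the support and $z_0=(x+y)/2$. Then $J(x+y)=x$, so $\nabla\psi(z_0)=2(x-y)$. This gives $|\nabla\psi(0)|\le4(|x|+|y|)$, which we integrate. The functions
\[
z\mapsto2|x-z|^2+\psi(z)\quad\text{and}\quad z\mapsto2|y-z|^2-\psi(z)
\]
are convex and have a critical point at $z_0$. Adding their minima, we find
\[
|x-y|^2\le2|x-z|^2+2|y-\bar z|^2+\psi(z)-\psi(\bar z)\quad\text{for all }z,\bar z.
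\]
By gluing, choose $Z\sim\rho$ and $\bar Z\sim\bar\rho$ such that $(X,Z)$ and $(Y,\bar Z)$ are optimal. Taking expectations gives \eqref{mid}. $\square$

For $\rho=\mu$ and $\bar\rho=\nu$, \eqref{mid} gives the bound of $W_2^2$ by four times the second order Zolotarev distance, proved in $\R^d$ by Bo{\l}botowski and Bouchitt\'e~\cite{BB}. The freedom in $\rho$ and $\bar\rho$ is what lets us use the following hypothesis, in which only one initial law appears.
\begin{itemize}
\item[$\mathbf Z(\omega)$] \textbf{[Weak sewing]} For all $\mu\in\cP_2(H)$ and $f\in C^{1,1}$,
\[
|\<\Theta_{s,t}\mu-\Theta_{r,t}\Theta_{s,r}\mu,f\>|\le h\,\omega(h)^2M(\mu)\big(|\nabla f(0)|+M(\mu)[f]\big).
\]
\end{itemize}

\begin{theorem}\label{thm_Z}
$\mathbf M$, $\mathbf L(\omega)$ and $\mathbf Z(\omega)$ imply $\mathbf Q(4\omega)$. If $\omega$ is Dini, $\Theta$ therefore converges to a Lipschitz flow, and \eqref{rate} holds with $4\bar\omega$ in place of $\bar\omega$.
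\end{theorem}

\textbf{Proof.} Let $F=\Theta_{s,t}$ and $\bar F=\Theta_{r,t}\Theta_{s,r}$. Let $m$ be a midpoint of $\mu$ and $\nu$, and $M=M(\mu,\nu)\ge M(m)$. We apply Lemma~\ref{lem_mid} to the pair $(F\mu,\bar F\nu)$, with $\rho=Fm$ and $\bar\rho=\bar Fm$. By \eqref{stab},
\[
2W_2^2(F\mu,Fm)+2W_2^2(\bar F\nu,\bar Fm)\le e^{2Lh}\big(W_2^2(\mu,\nu)+4h\,\omega(h)^2M^2\big).
\]
Since $|\nabla\psi(0)|\le8e^{Lh}M$, property $\mathbf Z(\omega)$ gives $\<Fm-\bar Fm,\psi\>\le12e^{Lh}h\,\omega(h)^2M^2$. We add the two bounds. $\square$

\begin{remark}
The rate is optimal. On $\R$, let $\Theta_{s,t}$ be the convolution with $\mathcal N(0,h^{1+2\beta})$. Then $\mathbf M$, $\mathbf L(0)$ and $\mathbf Z(h^\beta)$ hold, and the limit is the identity. For a uniform partition, $W_2(\Theta^\pi\delta_0,\delta_0)=\sqrt h\,|\pi|^\beta$.
\end{remark}

\subsection{A necessary and sufficient condition}

We now take $H=\R^d$ and fix $q>2$. The sets $B_R=\{\mu:\|\mu\|_q\le R\}$ are compact for $W_2$. We put
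\[
A_{s,t}(\mu,f)=\<\Theta_{s,t}\mu-\mu,f\>,\qquad I^\pi(\mu,f)=\sum_iA_{t_i,t_{i+1}}(\mu,f).
\]
In $I^\pi$, the measure $\mu$ is the same in every term. We say that a pair of laws $(\rho,\rho')$ is an \emph{$(h,K)$-step} if there are random variables $X\sim\rho$ and $X+\xi\sim\rho'$ with
\[
\|\E[\xi|X]\|_q\le hK,\qquad\big\|\E[|\xi|^2|X]\big\|_{q/2}\le hK^2,\qquad\E|\xi|^q\le hK^q.
\]
\begin{itemize}
\item[$\mathbf G$] \textbf{[Growth]} There is $L_0$ such that $(\mu,\Theta_{s,t}\mu)$ is an $(h,L_0(1+\|\mu\|_q))$-step for every $\mu\in\cP_q(\R^d)$.
\item[$\mathbf C$] \textbf{[Continuity]} For every $f\in C_c^\infty(\R^d)$ and $R>0$, there is a modulus $\varpi$ such that
\[
|A_{s,t}(\mu,f)-A_{s,t}(\nu,f)|\le h\,\varpi\big(W_2(\mu,\nu)+h\big),\qquad\mu,\nu\in B_R.
\]
\end{itemize}

\begin{definition}
A scheme on $\cP_2(\R^d)$ is admissible if it satisfies $\mathbf M$, $\mathbf G$, $\mathbf C$ and $\mathbf L(\omega)$ for some modulus $\omega$, not necessarily Dini.
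\end{definition}

None of these conditions compares steps over different time intervals. Condition $\mathbf G$ is weaker than \eqref{abc1} in $L^q$, and it allows jumps.

\begin{theorem}\label{thm_main}
For an admissible scheme $\Theta$, the following are equivalent.
\begin{itemize}
\item[(i)] $\Theta$ converges.
\item[(ii)] For all $s<t$, $f\in C_c^\infty(\R^d)$ and finitely supported $\nu$, the sums $I^\pi(\nu,f)$ have a limit $I_{s,t}(\nu,f)$ as the mesh of the partition $\pi$ of $[s,t]$ tends to $0$.
\end{itemize}
The limit $\theta$ is then a Lipschitz flow, as in \eqref{flow}. Two convergent admissible schemes have the same flow if and only if they have the same $I$.
\end{theorem}

We prepare the proof with four lemmas. We write $\cR_g(x,u)=g(x+u)-g(x)-\nabla g(x)\cdot u$, so that for a step
\begin{equation}\label{taylor}
\<\rho'-\rho,g\>=\E\big[\nabla g(X)\cdot\E[\xi|X]\big]+\E\,\cR_g(X,\xi).
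\end{equation}

\begin{lemma}\label{lem_chain}
Let $\rho_0\in\cP_q(\R^d)$, and let $(\rho_i,\rho_{i+1})$ be an $(h_i,L_0(1+\|\rho_i\|_q))$-step for $0\le i<n$, with $\tau=\sum h_i\le2T$. Then $(\rho_0,\rho_n)$ is a $(\tau,C(1+\|\rho_0\|_q))$-step, where $C$ depends only on $L_0$, $q$ and $T$.
\end{lemma}

The proof is in Appendix~\ref{app2}. For an admissible scheme and $\mu\in B_R$, it follows that the measures $\Theta^\pi\mu$ stay in a fixed $B_{R'}$ and that
\begin{equation}\label{apriori}
W_2(\Theta^\pi\mu,\mu)\le C\sqrt h,\qquad|\<\Theta^\pi\mu-\mu,g\>|\le Ch\big(|\nabla g(0)|+[g]\big),
\end{equation}
for all $g\in C^{1,1}$, with $C$ depending on $R$. In particular, inserting a point in $\pi$ changes $I^\pi(\mu,f)$ by $O(|\pi|)$. Writing $\<\Theta^\pi\mu-\mu,f\>$ as a telescopic sum and using $\mathbf C$ on $B_{R'}$, we also get
\begin{equation}\label{block}
|\<\Theta^\pi\mu-\mu,f\>-I^\pi(\nu,f)|\le h\,\varpi\big(W_2(\mu,\nu)+C\sqrt h\big),\qquad\mu,\nu\in B_R.
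\end{equation}

\begin{lemma}\label{lem_comp}
If $\Theta^1$ and $\Theta^2$ are admissible, so is $\Theta_{s,t}=\Theta^2_{s,t}\Theta^1_{s,t}$. Moreover $A_{s,t}=A^1_{s,t}+A^2_{s,t}+o(h)$, uniformly on $B_R$, for each $f\in C_c^\infty$.
\end{lemma}

\textbf{Proof.} Properties $\mathbf M$ and $\mathbf L$ hold with $2L$ in place of $L$, by Lemma~\ref{lem_d}(ii), and $\mathbf G$ follows from Lemma~\ref{lem_chain}. We have $A_{s,t}(\mu,f)=A^1_{s,t}(\mu,f)+A^2_{s,t}(\Theta^1_{s,t}\mu,f)$ and $W_2(\Theta^1_{s,t}\mu,\mu)\le C\sqrt h$. Property $\mathbf C$ for $\Theta^2$ gives the expansion, which in turn gives $\mathbf C$ for $\Theta$. $\square$

The next lemma is proved in Appendix~\ref{app3}. We denote Lebesgue measure by $|S|$.

\begin{lemma}\label{lem_approx}
Let $\psi\in C^{1,1}(\R^d)$ and $K,R,\varepsilon>0$. There is $f\in C_c^\infty(\R^d)$ such that $|\<\rho'-\rho,\psi-f\>|\le\varepsilon h$ for every $(h,K)$-step $(\rho,\rho')$ with $\rho\in B_R$ and $\rho(S)\le K|S|^{1/(d+1)}$ for all Borel sets $S$.
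\end{lemma}

The last one is due to Krylov~\cite{K}. We use it in the form given in \cite[Lemma 5.1]{XZ}, with $\lambda=1$.

\begin{lemma}[Krylov]\label{lem_K}
Let $g\ge0$ be smooth with compact support in $(0,T)\times\R^d$. There is a smooth function $w$ on $[0,T]\times\R^d$ such that $0\le w\le C\|g\|_{L^{d+1}}$, $|\nabla_xw|\le w$ and
\[
\alpha\,\partial_tw+\tr(aD_x^2w)-(\alpha+\tr a)w+(\alpha\det a)^{1/(d+1)}g\le0
\]
for all $\alpha\ge0$ and all symmetric matrices $a\ge0$. The constant $C$ does not depend on $g$.
\end{lemma}

\textbf{Proof of Theorem~\ref{thm_main}. Step 1 [(i) implies (ii)]} Divide $[s,t]$ into $k$ equal intervals $[a_l,a_{l+1}]$. Inserting the points $a_l$ in $\pi$ changes $I^\pi(\nu,f)$ by $O(k|\pi|)$. We apply \eqref{block} with $\mu=\nu$ on each interval, and then (i):
\[
\limsup_{|\pi|\to0}\Big|I^\pi(\nu,f)-\sum_l\<\theta_{a_l,a_{l+1}}\nu-\nu,f\>\Big|\le T\varpi(Ck^{-1/2}).
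\]
Letting $k\to\infty$ proves (ii), and shows that $I$ is determined by $\theta$.

\textbf{Step 2 [adding viscosity]} Let $\Theta$ and $\bar\Theta$ be admissible and satisfy (ii) with the same $I$. Let $\pi_n$ and $\bar\pi_n$ be partitions of the same interval, which we may take to be $[0,T]$, with meshes tending to $0$. We shall prove that
\begin{equation}\label{goal}
W_2(\Theta^{\pi_n}\mu,\bar\Theta^{\bar\pi_n}\mu)\to0.
\end{equation}
With $\bar\Theta=\Theta$, this is the Cauchy criterion for (i). In general it shows that $I$ determines $\theta$. So \eqref{goal} will complete the proof. By \eqref{stab} and density, we may assume $\mu\in\cP_q(\R^d)$.

For $\kappa\in(0,1]$, let $\Gamma^\kappa_{s,t}$ be the convolution with $\mathcal N(0,\kappa h\Id)$. This scheme is admissible, and $\<\Gamma^\kappa_{s,t}\nu-\nu,f\>=\frac\kappa2h\<\nu,\Delta f\>+O(h^2)$. By Lemma~\ref{lem_comp}, the schemes $\Theta^\kappa_{s,t}=\Gamma^\kappa_{s,t}\Theta_{s,t}$ and $\bar\Theta^\kappa_{s,t}=\Gamma^\kappa_{s,t}\bar\Theta_{s,t}$ are admissible and satisfy (ii) with a common limit $I^\kappa$. One constant $L$ serves for all these schemes and all $\kappa$.

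Adding an independent centred noise gives $W_2^2(\Gamma^\kappa_{s,t}\rho,\rho')\le W_2^2(\rho,\rho')+\kappa dh$. Hence $\dd_h(\Theta^\kappa_{s,t},\Theta_{s,t})^2\le h(\omega(h)^2+\kappa d)$, and Lemma~\ref{lem_d}(ii) gives
\[
\limsup_nW_2\big((\Theta^\kappa)^{\pi_n}\mu,\Theta^{\pi_n}\mu\big)\le e^{LT}M(\mu)\sqrt{\kappa dT}.
\]
The same holds for $\bar\Theta$. It thus suffices to prove \eqref{goal} for $\Theta^\kappa$ and $\bar\Theta^\kappa$, with $\kappa$ fixed. We may also pass to subsequences.

\textbf{Step 3 [comparison at the midpoint]} Let $\eta_n(t)$ be the last point of $\pi_n$ in $[0,t]$. Let $F^n_{s,t}$ be the composition of $\Theta^\kappa$ along $\pi_n$ from $\eta_n(s)$ to $\eta_n(t)$, and $\mu^n_t=F^n_{0,t}\mu$. Define $\bar F^n_{s,t}$ and $\bar\mu^n_t$ likewise. These curves stay in a compact set $B_R$, and $W_2^2(\mu^n_s,\mu^n_t)\le C(h+|\pi_n|)$ by \eqref{apriori}. By the Arzel\`a--Ascoli argument, along a subsequence they converge uniformly to continuous curves $\mu_t$ and $\bar\mu_t$ in $B_R$. Put
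\[
D(t)=e^{-2Lt}W_2^2(\mu_t,\bar\mu_t).
\]
We have $D(0)=0$, and we must show that $D(T)=0$.

For each $t$, choose an optimal coupling of $\mu_t$ and $\bar\mu_t$. Let $m_t\in B_R$ be its midpoint and $\psi_t$ the function given by Lemma~\ref{lem_mid}. Since $\mu^n_t=F^n_{s,t}\mu^n_s$, \eqref{stab} yields
\[
\limsup_nW_2(\mu_t,F^n_{s,t}m_s)\le e^{Lh}W_2(\mu_s,m_s)\le\tfrac12e^{Lh}W_2(\mu_s,\bar\mu_s),
\]
and similarly for $\bar\mu_t$. We use \eqref{mid} for $(\mu_t,\bar\mu_t)$, with $\rho=F^n_{s,t}m_s$ and $\bar\rho=\bar F^n_{s,t}m_s$, and obtain
\begin{equation}\label{key}
D(t)-D(s)\le\limsup_n\big|\<F^n_{s,t}m_s-\bar F^n_{s,t}m_s,\psi_t\>\big|.
\end{equation}
By \eqref{apriori}, the right-hand side is at most $Ch$. Thus $Ct-D(t)$ is nondecreasing, so $D$ is differentiable almost everywhere and $D(T)\le\int_0^TD'(t)\,dt$. It remains to prove that $D'\le0$ almost everywhere.

\textbf{Step 4 [absolute continuity]} Take $g$ and $w$ as in Lemma~\ref{lem_K}, and let $\bar w=\sup w$. The choice $\alpha=0$ gives $D^2_xw\le\bar w\,\Id$. The choice $\alpha=1$, $a=\frac\kappa2\Id$ gives
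\[
\partial_tw+\tfrac\kappa2\Delta w\le C\bar w-c_\kappa g,\qquad c_\kappa=(\kappa/2)^{d/(d+1)}.
\]
Let $\phi_t(x)=\chi(x)w(t,x)$, where $\chi\in C_c^\infty$ takes values in $[0,1]$, equals $1$ on the spatial support of $g$, and has first and second derivatives bounded by $1$. Then
\[
0\le\phi\le\bar w,\quad|\nabla\phi|\le2\bar w,\quad D^2\phi\le4\bar w\,\Id,\quad\partial_t\phi+\tfrac\kappa2\Delta\phi\le C\bar w-c_\kappa g.
\]
For an interval $[t_i,t_{i+1}]$ of $\pi_n$, of length $h_i$, let $\rho_i=\Theta_{t_i,t_{i+1}}\mu^n_{t_i}$. By $\mathbf G$, \eqref{taylor} and the one-sided bound on $D^2\phi$,
\[
\<\rho_i-\mu^n_{t_i},\phi_{t_i}\>\le C\bar wh_i.
\]
Since $\mu^n_{t_{i+1}}=\Gamma^\kappa_{t_i,t_{i+1}}\rho_i$, we also have
\[
\<\mu^n_{t_{i+1}},\phi_{t_{i+1}}\>-\<\rho_i,\phi_{t_i}\>\le h_i\big(C\bar w-c_\kappa\<\rho_i,g(t_i,\cdot)\>\big)+O(h_i^2).
\]
Here $C$ does not depend on $g$, and $\max_iW_2(\rho_i,\mu_{t_i})\to0$. Summing over $i$ and letting $n\to\infty$ gives
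\[
c_\kappa\int_0^T\<\mu_t,g(t,\cdot)\>\,dt\le C\bar w\le C\|g\|_{L^{d+1}}.
\]
So $\mu_t(dx)\,dt$ has a density in $L^{(d+1)/d}$. By H\"older's inequality, there is an integrable function $\ell$ such that, for almost every $s$, $\mu_s(S)\le\ell(s)|S|^{1/(d+1)}$ for all $S$. The last assertion of Lemma~\ref{lem_mid} gives $m_s(S)\le\mu_s(J(2S))$ for compact $S$, and $|J(2S)|\le2^d|S|$. Therefore, for almost every $s$,
\begin{equation}\label{ac}
m_s(S)\le2\ell(s)|S|^{1/(d+1)}\quad\text{for all Borel sets }S.
\end{equation}

\textbf{Step 5 [smooth test functions]} Let $f\in C_c^\infty$ and $s<t$. Choose a finitely supported $\nu\in B_R$ with $W_2(\nu,m_s)\le\sqrt h$, by conditioning on a finite $\sigma$-field. The Riemann sums of $\Theta^\kappa$ at $(\nu,f)$ along $\pi_n$, from $\eta_n(s)$ to $\eta_n(t)$, differ by $O(|\pi_n|)$ from Riemann sums over $[s,t]$. They thus tend to $I^\kappa_{s,t}(\nu,f)$, and so do those of $\bar\Theta^\kappa$. By \eqref{block}, there is a modulus $\varpi_f$, independent of $s$ and $t$, such that
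\begin{equation}\label{smooth}
\limsup_n\big|\<F^n_{s,t}m_s-\bar F^n_{s,t}m_s,f\>\big|\le h\,\varpi_f(\sqrt h).
\end{equation}

\textbf{Step 6 [conclusion]} Let $t\in(0,T)$ be a Lebesgue point of $\ell$ at which $D$ is differentiable. There are $s_k\uparrow t$ for which \eqref{ac} holds and $\sup_k\ell(s_k)<\infty$. By Lemma~\ref{lem_chain}, there is $K\ge2\sup_k\ell(s_k)$, independent of $k$ and $n$, such that $(m_{s_k},F^n_{s_k,t}m_{s_k})$ is a $(t-s_k+|\pi_n|,K)$-step, and likewise for $\bar F^n$. Given $\varepsilon>0$, apply Lemma~\ref{lem_approx} to $\psi_t$. The function $f$ that it provides does not depend on $k$ or $n$. Writing $\psi_t=(\psi_t-f)+f$ in \eqref{key} and using \eqref{smooth}, we get
\[
D(t)-D(s_k)\le(t-s_k)\big(2\varepsilon+\varpi_f(\sqrt{t-s_k})\big).
\]
Hence $D'(t)\le2\varepsilon$ for every $\varepsilon>0$, which ends the proof. $\square$

\subsection{Two consequences}

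The first is a sewing lemma in which the error is only tested against smooth functions. It applies, for instance, to an error of order $\|f\|_{C^k}h^{1+\beta}$, for any $k$ and any $\beta>0$.

\begin{corollary}\label{cor_sew}
Let $\Theta$ be admissible. Suppose that for every $f\in C_c^\infty(\R^d)$ and $R>0$ there is a Dini modulus $\omega_{f,R}$ such that
\[
|\<\Theta_{s,t}\mu-\Theta_{r,t}\Theta_{s,r}\mu,f\>|\le h\,\omega_{f,R}(h),\qquad\mu\in B_R.
\]
Then $\Theta$ converges to a Lipschitz flow.
\end{corollary}

\textbf{Proof.} Fix $f$ and a finitely supported $\nu$. Choose $R$ such that $B_R$ contains all the measures $\Theta^\pi\nu$, write $\omega=\omega_{f,R}$, and omit $f$. Let $\pi$ be a partition of $[s,t]$. Take $s'\le t'$ in $\pi$, put $h'=t'-s'$, and let $\rho$ be the image of $\nu$ along any partition of $[s,s']$. We claim that
\[
|A_{s',t'}(\rho)-I^{\pi\cap[s',t']}(\nu)|\le h'\big(\bar\omega(h')+\varpi(C\sqrt h)\big).
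\]
For consecutive points this holds without the term $\bar\omega$, by $\mathbf C$ and \eqref{apriori}. Otherwise, take consecutive points with $a\le(s'+t')/2<b$, and let $\rho_a=\Theta_{s',a}\rho$ and $\rho_b=\Theta_{a,b}\rho_a$. Using the hypothesis twice,
\[
|A_{s',t'}(\rho)-A_{s',a}(\rho)-A_{a,b}(\rho_a)-A_{b,t'}(\rho_b)|\le2h'\omega(h').
\]
The claim follows by induction on the number of intervals. It gives $|A_{s,t}(\nu)-I^\pi(\nu)|\le h(\bar\omega(h)+\varpi(C\sqrt h))$. Passing to common refinements, the sums $I^\pi(\nu)$ are Cauchy, and Theorem~\ref{thm_main} applies. $\square$

\begin{corollary}[Trotter formula]
If $\Theta^1$ and $\Theta^2$ are convergent admissible schemes, then $\Theta^2_{s,t}\Theta^1_{s,t}$ and $\Theta^1_{s,t}\Theta^2_{s,t}$ converge to the same flow, which depends only on the flows of $\Theta^1$ and $\Theta^2$.
\end{corollary}

\textbf{Proof.} By Theorem~\ref{thm_main} and Lemma~\ref{lem_comp}, both schemes are admissible and satisfy (ii) with $I=I^1+I^2$. $\square$

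\section{Application to law-dependent jump equations}\label{sec_jump}

We illustrate Theorem~\ref{thm_main} on equations of the type considered in \cite[Section 3]{ABC}, on $\R^d$. The coefficients need not be Lipschitz and the noise of the scheme need not be Gaussian. In exchange, we ask for a moment of order $q>2$, and we only construct the flow of marginal laws.

\subsection{Assumptions and result}

Let $(E,\lambda)$ be a $\sigma$-finite measure space. For $v,x\in\R^d$, $z\in E$ and $\mu\in\cP_2(\R^d)$, consider measurable coefficients $b(x,\mu)\in\R^d$, $\sigma(v,x,\mu)\in\R^{d\times k}$ and $c(v,z,x,\mu)\in\R^d$ that are continuous in $(v,x,\mu)$. Matrices carry the Hilbert--Schmidt norm.
\begin{itemize}
\item[$\mathbf H_1$] \textbf{[Linear growth]} With $\Lambda=1+|v|+|x|+\|\mu\|_2$, we have $|b|+|\sigma|\le C\Lambda$ and $|c|\le\bar c(z)\Lambda$, where $\int(\bar c^2+\bar c^q)\,d\lambda<\infty$.
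\item[$\mathbf H_2$] \textbf{[Monotonicity]} Any $\mu,\nu$ have an optimal coupling $\Pi$ such that, for independent pairs $(X,Y)$ and $(V,V')$ of law $\Pi$,
\begin{multline*}
\E\Big[2(X-Y)\cdot(b(X,\mu)-b(Y,\nu))+|\sigma(V,X,\mu)-\sigma(V',Y,\nu)|^2\\
+\int_E|c(V,z,X,\mu)-c(V',z,Y,\nu)|^2\lambda(dz)\Big]\le CW_2^2(\mu,\nu).
\end{multline*}
\end{itemize}
Lipschitz coefficients as in~\cite{ABC} satisfy $\mathbf H_2$. So do $b=-\operatorname{sign}(x)|x|^{1/3}$, $\sigma=|x|^{2/3}$, $c=0$ on $\R$, because $(\sigma')^2\le-2b'$. The generator is
\begin{multline*}
\mathcal L_\mu f(x)=b(x,\mu)\cdot\nabla f(x)+\frac12\int\tr\big[\sigma\sigma^*(v,x,\mu)D^2f(x)\big]\mu(dv)\\
+\iint\cR_f\big(x,c(v,z,x,\mu)\big)\lambda(dz)\mu(dv).
\end{multline*}
Let $\zeta\in L^q$ be any centred vector of $\R^k$ with identity covariance. Let $X,V\sim\mu$, and let $\widetilde N_\mu$ be a compensated Poisson measure of intensity $\mu(dv)\lambda(dz)du$, these four objects being independent. We define $\Theta_{s,t}\mu$ as the law of $X+\xi_0+S_h$, where
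\[
\xi_0=h\,b(X,\mu)+\sqrt h\,\sigma(V,X,\mu)\zeta,\qquad S_\tau=\int_0^\tau\!\!\int c(v,z,X,\mu)\,\widetilde N_\mu(dv,dz,du).
\]

\begin{theorem}
Under $\mathbf H_1$ and $\mathbf H_2$, the scheme $\Theta$ converges to a Lipschitz flow $\theta$ that does not depend on the law of $\zeta$. For $\mu\in\cP_q(\R^d)$ and $f\in C_c^\infty$, the curve $\mu_t=\theta_{s,t}\mu$ satisfies
\[
\<\mu_t,f\>=\<\mu,f\>+\int_s^t\<\mu_r,\mathcal L_{\mu_r}f\>\,dr.
\]
\end{theorem}

\textbf{Proof.} Properties $\mathbf M$ and $\mathbf G$ follow from $\mathbf H_1$, the isometry for $S_h$ and Kunita's inequality \cite[Theorem 4.4.23]{Ap}, applied conditionally on $X$. For stability, we use the pairs of $\mathbf H_2$, the same $\zeta$, and a Poisson measure of intensity $\Pi(dv,dv')\lambda(dz)du$. Expanding the square gives
\[
W_2^2(\Theta_{s,t}\mu,\Theta_{s,t}\nu)\le(1+Ch)W_2^2(\mu,\nu)+Ch^2M(\mu,\nu)^2,
\]
which is $\mathbf L(C\sqrt h)$. Next we show that, uniformly on $B_R$,
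\begin{equation}\label{gen}
A_{s,t}(\mu,f)=h\<\mu,\mathcal L_\mu f\>+o(h).
\end{equation}
Taylor's formula for $\E[f(X+\xi_0)-f(X)]$ gives the drift and diffusion terms, with a remainder $O(h^{\min(q,3)/2})$. By It\^o's formula,
\[
\E[f(X+\xi_0+S_h)-f(X+\xi_0)]=\int_0^h\E\iint\cR_f\big(X+\xi_0+S_\tau,c(v,z,X,\mu)\big)\lambda(dz)\mu(dv)\,d\tau.
\]
Since $|\cR_f(y,u)-\cR_f(x,u)|\le C|u|^2\min(1,|x-y|)$, replacing the first argument by $X$ costs at most
\[
Ch\sup_{\tau\le h}\E\big[(1+|X|)^2\min(1,|\xi_0+S_\tau|)\big],
\]
which is $o(h)$ by H\"older's inequality. This proves \eqref{gen}.

The map $\mu\mapsto\<\mu,\mathcal L_\mu f\>$ is continuous on the compact set $B_R$, by continuity of the coefficients and uniform integrability. So \eqref{gen} gives $\mathbf C$, and also (ii) with $I_{s,t}(\nu,f)=h\<\nu,\mathcal L_\nu f\>$, which does not involve $\zeta$. Theorem~\ref{thm_main} applies. The equation follows by summing \eqref{gen} along $\Theta^\pi$ and letting $|\pi|\to0$. $\square$

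\subsection{Examples}\label{sec_ex}

We take $d=1$ and $T=1$. Below, $U$ is uniform on $(0,1)$ and $Q_\mu$ is the quantile function of $\mu$.

\emph{The critical case.} For $b=c=0$, $\sigma=1$ and $\zeta=\pm1$, we get the random walk of the Introduction. By scaling, $W_2(\Theta_{0,h}\delta_0,\Theta_{h/2,h}\Theta_{0,h/2}\delta_0)$ is a positive constant times $\sqrt h$. So $\mathbf Q(\omega)$ fails for every modulus, and the $\beta$-sewing property fails for every $\beta>0$. The error in Corollary~\ref{cor_sew} is $O(h^2)$.

\emph{The limit equation may have several solutions.} Let $\Theta_{s,t}\mu$ be the law of $Q_\mu(U)+h(2U-1)$. This is an admissible flow of $W_2$-isometries. Its orbits solve
\[
\frac d{dt}\<\mu_t,f\>=\int_0^1(2u-1)f'(Q_{\mu_t}(u))\,du.
\]
The orbit of $\delta_0$ is the uniform law on $[-t,t]$, but the constant curve $\delta_0$ is also a solution. Theorem~\ref{thm_main} therefore cannot be obtained from uniqueness of weak solutions.

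\emph{The exponent $q=2$ is not enough.} Let $\Theta_{s,t}\mu$ be the law of $Q_\mu(U)+\sqrt h\,1_{\{U>1-h\}}$. These maps are isometries, and they satisfy $\mathbf M$, as well as $\mathbf G$ with $q=2$. Since $|A_{s,t}(\mu,f)|\le\|f'\|_\infty h^{3/2}$, both $\mathbf C$ and (ii) hold. However, the uniform partition of $[0,1]$ with $n$ steps sends $\delta_0$ to $(1-\frac1n)\delta_0+\frac1n\delta_{\sqrt n}$, which has no limit in $W_2$.

\appendix
\section{Technical results}

\subsection{Proof of Proposition~\ref{prop_abc}}\label{app1}

If $Z$ is $\mathcal F_s$-measurable and $\E[Y|\mathcal F_s]=0$, then
\begin{equation}\label{RX}
\|Z+Y\|_p^2\le\|Z\|_p^2+(p-1)\|Y\|_p^2.
\end{equation}
This inequality is known, see Ricard and Xu~\cite{RX}, and we recall the argument. We may assume $Z\ne0$. Then $g(\tau)=\E|Z+\tau Y|^p$ is positive, $g'(0)=0$, and $g''\le p(p-1)g^{1-2/p}\|Y\|_p^2$ by H\"older's inequality. Hence $(g^{2/p})''\le2(p-1)\|Y\|_p^2$, and we integrate twice.

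Suppose now that $h^{-1}\|\hat\xi\|_p+h^{-1/2}\|\tilde\xi\|_p\le C(\|Z\|_p+a)$. Applying \eqref{RX} to $Z+\hat\xi$ and $\tilde\xi$ gives
\[
\|Z+\xi\|_p^2\le(1+C'h)\|Z\|_p^2+C'ha^2.
\]
With $Z=X^1$, $\xi=\xi^1$ and $a=1$, we get $\mathbf M$ from \eqref{abc1}. With $(X^1,X^2)$ optimal, $Z=X^1-X^2$, $\xi=\xi^1-\xi^2$ and $a=h^\beta M(\mu^1,\mu^2)$, we get $\mathbf Q(Ch^\beta)$ from \eqref{abc2}. $\square$

\subsection{Proof of Lemma~\ref{lem_chain}}\label{app2}

Glue the steps into a Markov chain $X_{i+1}=X_i+\xi_i$ with $X_i\sim\rho_i$. Put $y_i=\E|X_i-X_0|^q$ and $K=1+\|\rho_0\|_q$, so that $K_i:=L_0(1+\|\rho_i\|_q)\le L_0(K+y_i^{1/q})$. We use
\[
|y+u|^q\le|y|^q+q|y|^{q-2}y\cdot u+C(|y|^{q-2}|u|^2+|u|^q).
\]
With the Markov property and the inequalities of H\"older and Young, it gives
\[
y_{i+1}-y_i\le Ch_i\big(y_i^{1-1/q}K_i+y_i^{1-2/q}K_i^2+K_i^q\big)\le Ch_i(y_i+K^q).
\]
By Gronwall's lemma, $y_i\le C\tau K^q$. This is the third bound, and it shows that $K_i\le CK$.

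Write $X_n-X_0=B+Y$ with $B=\sum_i\E[\xi_i|X_i]$. Then $\|B\|_q\le C\tau K$ and $\E[Y|X_0]=0$, which gives the first bound. By orthogonality of martingale increments, $\E[|Y|^2|X_0]\le\sum_i\E\big[\E[|\xi_i|^2|X_i]\,\big|X_0\big]$. The right-hand side has norm at most $C\tau K^2$ in $L^{q/2}$, which gives the second bound. $\square$

\subsection{Proof of Lemma~\ref{lem_approx}}\label{app3}

Let $\varrho_j$ be a standard mollifier supported in the ball of radius $1/j$, and let $\chi\in C_c^\infty$ equal $1$ on the unit ball. Put $f_j=\chi(\cdot/j)\,(\psi*\varrho_j)$ and $g_j=\psi-f_j$. Since $\psi$ grows at most quadratically and $\nabla\psi$ at most linearly, $\Lambda=\sup_j[g_j]$ is finite. Moreover $\nabla g_j\to0$ locally uniformly, and $|\nabla g_j(x)|\le C(1+|x|)$. For $a>0$, define
\[
e_j(x)=\sup_{0<|u|\le a}\frac{|\nabla g_j(x+u)-\nabla g_j(x)|}{|u|}\le\Lambda.
\]
We claim that $e_j(x)\to0$ at every point where $v=\nabla\psi$ is differentiable, hence almost everywhere by Rademacher's theorem. For large $j$, we have $\nabla g_j=v-v_j$ on the ball of centre $x$ and radius $a$, where $v_j=v*\varrho_j$. Fix $k\ge1$. If $|u|\ge k/j$, the quotient is at most $2[\psi]/k$, since $|v-v_j|\le[\psi]/j$. If $|u|\le k/j$, we use $v(x+u)-v(x)=Dv(x)u+o(|u|)$ and
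\[
Dv_j(y)-Dv(x)=\int\big(v(z)-v(x)-Dv(x)(z-x)\big)\otimes\nabla\varrho_j(y-z)\,dz=o(1),
\]
uniformly in $|y-x|\le k/j$. Thus $\limsup_je_j(x)\le2[\psi]/k$, which proves the claim.

For all $x$ and $u$, we have $|\cR_{g_j}(x,u)|\le e_j(x)|u|^2+\Lambda a^{2-q}|u|^q$. By \eqref{taylor} and H\"older's inequality,
\[
|\<\rho'-\rho,g_j\>|\le h\big(K\|\nabla g_j\|_{L^2(\rho)}+K^2\|e_j\|_{L^{q/(q-2)}(\rho)}+\Lambda a^{2-q}K^q\big).
\]
Choose $a$ so that the last term is below $\varepsilon/2$. As $j\to\infty$, the first term tends to $0$ uniformly on $B_R$. The second tends to $0$ uniformly over the measures $\rho$ of the statement, because they are tight and uniformly absolutely continuous, while $e_j$ is bounded and tends to $0$ in Lebesgue measure on every ball. We take $f=f_j$ with $j$ large. $\square$

\end{document}
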